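\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Hg}{\mathrm{H}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
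\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Universality of Fluctuations for Persistence Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the death-to-birth ratios in the \v{C}ech and Vietoris--Rips persistence diagrams of $n$ independent points in $\R^d$. Bobrowski and Skraba showed that their limiting distribution does not depend on the sampling density. We show that the same is true of the fluctuations. In every dimension and every positive degree, linear statistics of the ratios satisfy a central limit theorem, and the covariance is the same for all densities that are bounded above and below on a convex body. For the planar \v{C}ech filtration we also treat the number of ratios above a threshold, and for piecewise linear statistics we allow an arbitrary density. The last result rests on a deterministic estimate: adding a point to any finite planar set changes the sum of the logarithms of the ratios by at most an absolute constant. The filtrations are not truncated.
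\end{abstract}

\maketitle

\section{Introduction}

Let $\X_n=\{X_1,\ldots,X_n\}$ consist of independent points with a common density $\kappa$ on $\R^d$, $d\ge2$. When balls of increasing radius are placed around the points, $k$-dimensional holes appear and are later filled. The persistence diagram records the birth radius $\bb$ and the death radius $\dd$ of each hole, and the ratio $\dd/\bb$ is a scale-free measure of its prominence \cite{BKS}. Bobrowski and Skraba found experimentally that the distribution of these ratios is asymptotically independent of $\kappa$, and proposed it as a null distribution for topological data analysis \cite{BS23}. They later proved this universality for a large class of densities \cite{BS24}.

Their theorem concerns the first order, that of the law of large numbers. It leaves open whether the fluctuations are Gaussian and whether they are universal too. To our knowledge, no central limit theorem for the distribution of the ratios was available, even for uniform points. This article answers both questions affirmatively. Three features of the problem need attention. A ratio depends on which birth is paired with which death, and one new point may change many pairs. All radii contribute at once, including those at which the complex percolates. Finally, if $\kappa$ is not constant, then the influence of distant regions with a different density has to be excluded.

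The results are stated and compared with earlier work in Section~\ref{s:main}. Section~\ref{s:prelim} collects the topological and probabilistic tools, and Section~\ref{s:proofs} contains the proofs. Two arguments from elementary geometry are given in Appendix~\ref{app}.

\subsection{Model and main results}\label{s:main}

\subsubsection*{\bf Filtrations and ratios.}
For a finite non-empty set $\sigma\subset\R^d$, let its \emph{value} $w(\sigma)$ be the radius of the smallest ball containing it (the \emph{\v{C}ech} case) or half its diameter (the \emph{Rips} case). For a finite set $\X$ put
\[
K_r(\X):=\{\sigma\subset\X: w(\sigma)\le r\},\qquad r\ge0 .
\]
We fix one of the two cases, a coefficient field and a degree $k\ge1$. The degree $k$ persistence diagram of this filtration is a finite multiset of \emph{bars} $(\bb,\dd)$ with $0<\bb<\dd<\infty$. We call $\ell=\log(\dd/\bb)$ the \emph{length} of a bar. The statistics that we study are
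\[
H_g(\X):=\sum_{\text{bars}}g(\ell).
\]
They are invariant under translations and dilations of $\X$. Three special cases get their own symbols:
\[
N:=\#\{\text{bars}\},\qquad N_u:=\#\{\text{bars with }\ell\ge u\}\quad(u>0),\qquad F_u:=\sum_{\text{bars}}(\ell-u)^+\quad(u\ge0).
\]

\begin{definition}
The class $\cG$ consists of the functions
\[
g(\ell)=a_0+a_1\ell+\int_0^\ell h(u)\,du,\qquad a_0,a_1\in\R,\quad h\in L^1(0,\infty).
\]
A density $\kappa$ is \emph{regular} if it vanishes outside a compact convex set and lies between two positive constants on that set. No continuity is required.
\end{definition}

For $g\in\cG$ we have
\begin{equation}\label{e:Hg}
H_g=a_0N+a_1F_0+\int_0^\infty N_u\,h(u)\,du,\qquad\text{and}\qquad \int_u^vN_{u'}\,du'=F_u-F_v .
\end{equation}

\subsubsection*{\bf The limiting constants.}
For a functional $H$ of finite sets, write $DH(\X):=H(\X\cup\{\0\})-H(\X)$ for its add-one cost at the origin. Let $\cP$ be a Poisson process of unit intensity on $\R^d$, and let $Q_L=[-L,L]^d$. We shall see that
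\[
\Delta_g:=\lim_{n\to\infty}DH_g(\cP\cap Q_n)
\]
exists almost surely and is square integrable. Give the points of $\cP$ independent uniform marks in $[0,1]$, and let $\cP_t$ be the set of points with mark at most $t$. Define
\begin{equation}\label{e:const}
\mu(g):=\E\Delta_g,\qquad \Sigma(g,g'):=\int_0^1\Cov\big(\E[\Delta_g\mid\cP_t],\,\E[\Delta_{g'}\mid\cP_t]\big)\,dt .
\end{equation}
These quantities do not involve $\kappa$. We say that \emph{the universal limit theorem holds for $(g,\kappa)$} if, as $n\to\infty$,
\begin{equation}\label{e:ULT}
\frac{\E H_g(\X_n)}{n}\to\mu(g),\qquad \frac{\Var H_g(\X_n)}{n}\to\Sigma(g,g),\qquad
\frac{H_g(\X_n)-\E H_g(\X_n)}{\sqrt n}\Rightarrow\mathcal N(0,\Sigma(g,g)).
\end{equation}
Here $\Rightarrow$ is convergence in distribution. Since $H_g$ is linear in $g$, joint convergence for several functions follows from the Cram\'er--Wold device.

\subsubsection*{\bf Central limit theorem and universality.}
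The first theorem covers both filtrations, in all dimensions and degrees.

\begin{theorem}\label{t:main}
Let $d\ge2$, $k\ge1$, and let $\kappa$ be regular.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item The universal limit theorem holds for $(g,\kappa)$ for every $g\in\cG$.
\item The processes $n^{-1/2}\big(F_u(\X_n)-\E F_u(\X_n)\big)_{u\ge0}$ converge in distribution, for the topology of locally uniform convergence, to a continuous centred Gaussian process whose law does not depend on $\kappa$.
\item If $g\in\cG$ and $H_{g-g(0)}$ is non-zero on some finite set, then $\Sigma(g,g)>0$. In the \v{C}ech case with $k\le d-1$, this is so for every non-constant $g\in\cG$.
\end{enumerate}
\end{theorem}

In the plane we can enlarge either the class of functions or the class of densities.

\begin{theorem}\label{t:plane}
Consider the \v{C}ech filtration with $d=2$ and $k=1$. The universal limit theorem holds for $(g,\kappa)$ in each of the following cases.
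\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item The density $\kappa$ is regular, and $g$ is right-continuous and of bounded variation on $[0,\infty)$. In particular it holds for $N_u$ for every $u>0$, and the limiting variance of $N_u$ is positive.
\item The density $\kappa$ is \emph{arbitrary}, and $g$ is continuous and piecewise linear, with finitely many pieces and $g(0)=0$.
\end{enumerate}
\end{theorem}

Part (ii) allows unbounded densities, heavy tails and supports of any shape. It is made possible by the following deterministic fact.

\begin{prop}\label{p:bounded}
For the \v{C}ech filtration with $d=2$ and $k=1$, there is an absolute constant $C$ such that
\[
|F_u(\X\cup\{x\})-F_u(\X)|\le C
\]
for all finite $\X\subset\R^2$, all $x\in\R^2$ and all $u\ge0$.
\end{prop}

The theorems also apply to averages over the bars. Suppose that $\mu(1)>0$, as is the case for the \v{C}ech filtration with $k\le d-1$ by the linear growth of Betti numbers \cite{Kahle}. The delta method then gives
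\[
\sqrt n\left(\frac{H_g(\X_n)}{N(\X_n)}-\frac{\E H_g(\X_n)}{\E N(\X_n)}\right)\Rightarrow\mathcal N\Big(0,\frac{\Sigma(\tilde g,\tilde g)}{\mu(1)^2}\Big),\qquad \tilde g=g-\frac{\mu(g)}{\mu(1)} .
\]
Thus, in the plane, the empirical distribution function of the ratios has universal Gaussian fluctuations at every point.

We next place these results in the literature. Central limit theorems based on the convergence of add-one costs go back to Kesten and Lee \cite{KL} and Penrose and Yukich \cite{PY}. They were obtained for Betti numbers in \cite{YSA,Trinh}, and for persistent Betti numbers of stationary Poisson processes by Hiraoka, Shirai and Trinh \cite{HST}. Krebs and Polonik \cite{KP} treat persistent Betti numbers of samples from non-constant densities, by means of strong stabilization. These statistics count the bars in a fixed quadrant at the scale $n^{-1/d}$, and their limits depend on the density. Functional limit theorems are proved in \cite{BCHS} for planar features of bounded size, and in \cite{KH} for networks in a cylinder. Divol and Polonik \cite{DP} prove laws of large numbers for general linear statistics of the diagram. Skraba and Yogeshwaran \cite{SY} prove central limit theorems for sums of birth times, death times and lifetimes over the whole diagram of a stationary Poisson--Delaunay complex. Those sums do not depend on the pairing of births with deaths. We use the technique, found in \cite{HST,SY}, of inserting simplices one at a time and exploiting the monotonicity of each insertion in the surrounding complex.

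Three limitations should be stated. First, the centring in \eqref{e:ULT} is the exact mean, and we do not estimate $\E H_g(\X_n)-n\mu(g)$. Second, discontinuous test functions and irregular densities are treated only for the planar \v{C}ech filtration. Third, functions that are unbounded near $\ell=0$, such as $\log\ell$, are not covered.

\subsubsection*{\bf Discussion of proofs.}
The argument has five steps.
\begin{enumerate}
\item A new point affects homology only at radii where its link is not acyclic. So it can be replaced by a finite set of simplices, whose size has all moments (Lemmas~\ref{l:cost} and~\ref{l:moments}).
\item Each of these simplices changes the persistent Betti numbers across a decreasing curve in the birth--death plane. Lines of constant ratio are increasing, and this bounds the change of $N_u$ however many bars are paired anew (Lemma~\ref{l:cost}).
\item The effect of the new point on the rank of a boundary matrix lies between a free and a wired version, both computed in a finite box. A surface-to-volume argument shows that they agree at almost every intensity. By scaling, they agree at almost every point of each line of constant ratio. This suffices, because $F_u$ is an integral along such a line (Proposition~\ref{p:stab}).
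\item We reveal the sample one point at a time. After a dilation, the sample looks like $\cP$ near a typical point, wherever that point is. As $H_g$ is dilation invariant, the conditional variances of the martingale differences have limits that do not involve $\kappa$ (Proposition~\ref{p:clt}).
\item The variance is positive because $\cP$ contains small isolated approximate copies of every finite configuration (Section~\ref{s:var}).
\end{enumerate}
The comparison of free and wired boxes in Step 3 is a familiar device in percolation theory; see \cite{AKN}. Lemma~\ref{l:link} is in the spirit of the connectivity arguments of Kahle \cite{Kahle}. Bounds on the number of long bars of a planar set, related to those in the proof of Proposition~\ref{p:bounded}, appear in the work of Schweinhart \cite{Sch}.

\section{Preliminaries}\label{s:prelim}

Section~\ref{s:ranks} expresses our statistics through ranks of boundary maps, Section~\ref{s:links} introduces the link of the origin, and Section~\ref{s:prob} lists the probabilistic results that we quote. For background on persistent homology, the nerve theorem and Alexander duality, see \cite{EH}. We write $B(x,r)$ for the closed ball and $B_r=B(\0,r)$.

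\subsection{Persistent Betti numbers and ranks}\label{s:ranks}
For $s\le t$, the persistent Betti number $\beta^{s,t}$ is the rank of $\Hg_k(K_s)\to\Hg_k(K_t)$. It counts the bars with $\bb\le s$ and $\dd>t$. Therefore
\begin{equation}\label{e:Fu}
F_u=\int_0^\infty\beta^{s,e^us}\,\frac{ds}{s}.
\end{equation}
For $u>0$, the left derivative of $F_u$ in $u$ is $-N_u$.

All chains are regarded as elements of the vector space spanned by all oriented simplices with vertices in $\R^d$. Let $C^s$ be the span of the simplices of value at most $s$, with $C^{-\infty}=0$. Let $\rk_j(s,t)$ be the dimension, modulo $C^s$, of the span of the boundaries of the $j$-simplices of $K_t$. The $k$-boundaries of $K_t$ that are supported in $K_s$ form a space of dimension $\rk_{k+1}(-\infty,t)-\rk_{k+1}(s,t)$. If $f_k(s)$ is the number of $k$-simplices of $K_s$, then
\begin{equation}\label{e:beta}
\beta^{s,t}=\big[f_k(s)-\rk_k(-\infty,s)\big]-\big[\rk_{k+1}(-\infty,t)-\rk_{k+1}(s,t)\big].
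\end{equation}
The first bracket is the dimension of the space of $k$-cycles of $K_s$.

Let $V_s(\X):=\{z:\dist(z,\X)>s\}$ be the vacant set. The \emph{depth} of a set is the supremum of $\dist(\cdot,\X)$ over it. For the \v{C}ech filtration with $k=d-1$, the nerve theorem and Alexander duality give
\begin{equation}\label{e:dual}
\beta^{s,t}=\#\{\text{bounded components of $V_s(\X)$ of depth greater than }t\}.
\end{equation}

\subsection{The link of the origin}\label{s:links}
Let $\X$ be non-empty and locally finite, with $\0\notin\X$. The link of the origin is the finite complex
\[
L_r=L_r(\X):=\{\sigma\subset\X: w(\sigma\cup\{\0\})\le r\}.
\]
Its vertices lie in $B_{2r}$. In the \v{C}ech case it is the nerve of the \emph{lenses} $B(p,r)\cap B_r$, $p\in\X$, and so it is homotopy equivalent to their union. A complex is \emph{acyclic} if it is non-empty and has no reduced homology. We set
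\begin{gather*}
\rho(\X):=\min_{p\in\X}|p|,\qquad R(\X):=\min\{R:\ L_r\text{ is acyclic for all }r\ge R\},\\
M(\X):=\big(1+\#(\X\cap B_{2R(\X)})\big)^{k+1},
\end{gather*}
with $\min\emptyset=\infty$. The link is empty for $r<\rho/2$, and $R$ is finite if $\X$ is finite. At most $M$ simplices of dimension at most $k+1$ contain $\0$ and have value at most $R$.

For finite $\X$ write $K_r=K_r(\X)$ and $K'_r=K_r(\X\cup\{\0\})$. Then $K_r'$ is the union of $K_r$ and the cone $\0*L_r$, so $\Hg_j(K_r',K_r)\cong\tilde\Hg_{j-1}(L_r)$. Hence the map $\Hg_k(K_r)\to\Hg_k(K_r')$ has a kernel of dimension at most $\tilde\beta_k(L_r)$ and a cokernel of dimension at most $\tilde\beta_{k-1}(L_r)$. Here $\tilde\beta_j$ is the reduced Betti number, which is $0$ for the empty complex when $j\ge 0$. Comparing both persistent Betti numbers with the rank of $\Hg_k(K_s)\to\Hg_k(K_t')$, we get
\begin{equation}\label{e:linkbound}
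|D\beta^{s,t}(\X)|\le\tilde\beta_{k-1}(L_s)+\tilde\beta_k(L_t).
\end{equation}
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{l:link}
Let $\Omega$ be a convex set containing $\X\cup\{\0\}$, and let $r>0$. If $B(m,r/20)$ meets $\X$ for every $m\in\Omega\cap B_r$, then $L_r(\X)$ is acyclic.
\end{lemma}

\subsection{Probabilistic tools}\label{s:prob}
We use the Mecke formula and the Harris inequality for Poisson processes \cite{LP}. We also use the following perturbation formula \cite[Chapter 19]{LP}. Let $\eta$ be a Poisson process of intensity $\lambda$ in a cube $Q$, and let $|G|$ be bounded by a polynomial in the number of points. Then
\begin{equation}\label{e:russo}
\frac{d}{d\lambda}\E_\lambda G(\eta)=\int_Q\E_\lambda\big[G(\eta\cup\{x\})-G(\eta)\big]\,dx .
\end{equation}

We need the martingale central limit theorem in the following form \cite[Corollary 3.1]{HH}. Let $(Z_{n,i})_{i\le n}$ be martingale differences for a filtration $(\cF_i)$. If $\sup_{n,i}\E Z_{n,i}^4<\infty$ and $n^{-1}\sum_i\E[Z_{n,i}^2\mid\cF_{i-1}]$ converges in probability to a constant $\sigma^2$, then $n^{-1/2}\sum_iZ_{n,i}\Rightarrow\mathcal N(0,\sigma^2)$.

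Percolation theory enters only in Theorem~\ref{t:plane}(i), through the next statement.

\begin{theorem}[\cite{MR,Alex,ATT}]\label{t:perc}
Let $d=2$. There is $r_c\in(0,\infty)$ with the following properties. For each $s<r_c$, almost surely $V_s(\cP)$ has exactly one unbounded component, and this component contains circuits around every bounded set. Almost surely $V_{r_c}(\cP)$ has no unbounded component.
\end{theorem}

\section{Proofs}\label{s:proofs}

Sections~\ref{s:cost} and~\ref{s:wired} are deterministic. They bound the add-one costs and compare different boundary conditions. Section~\ref{s:stab} proves moment bounds and stabilization, and Section~\ref{s:planestab} adds the stabilization of planar counts. Section~\ref{s:clt} proves a general limit theorem and deduces the main results from it, except for the positivity of the variances. That is shown in Section~\ref{s:var}.

\subsection{Basic lemma on add-one costs}\label{s:cost}
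We call $\X$ \emph{generic} if it is non-empty, $\0\notin\X$, and the distances between the points of $\X\cup\{\0\}$ are all distinct.

\begin{lemma}\label{l:cost}
Let $\X$ be finite and non-empty, with $\0\notin\X$.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item We have $|D\beta^{s,t}|\le M$, and $D\beta^{s,t}=0$ unless $s$ or $t$ lies in $[\rho/2,R)$. Consequently $|DF_u|\le2M\log(2R/\rho)$.
\item We have $|DF_u-DF_v|\le M|u-v|$ for $u,v\ge0$, and $|DN_u|\le M$ for $u>0$.
\item We have $|DN|\le2M$. Among generic sets with $R\le A$, the value of $DN$ is determined by $\X\cap B_{4A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em (i):} The vanishing follows from \eqref{e:linkbound}. For the bound, put $\hat K_r:=K_r\cup(\0*L_{\min(r,R)})$. For $r\le R$ this is $K_r'$. For $r\ge R$, the inclusions of $K_r$ into $\hat K_r$ and into $K_r'$ are both isomorphisms in homology. So the filtrations $\hat K$ and $K'$ have the same persistent Betti numbers.

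Let $\sigma_1,\sigma_2,\ldots$ be the $(k+1)$-simplices of $\hat K$ that contain $\0$, listed by non-decreasing value. Let $A_i(s,t)$ be the statement that $\partial\sigma_i$ lies in the span of $C^s$, the $k$-boundaries of $K_t$, and $\partial\sigma_1,\ldots,\partial\sigma_{i-1}$. If it is true, it remains true when $s$ or $t$ is increased. Applying \eqref{e:beta} to $\hat K$ and $K$, and inserting the $\sigma_i$ one at a time, we obtain
\begin{equation}\label{e:stair}
D\beta^{s,t}=\varphi(s)-\sum_i\1\big\{t\ge w(\sigma_i),\ A_i(s,t)\text{ holds},\ A_i(-\infty,t)\text{ fails}\big\}.
\end{equation}
Here $\varphi(s)\in[0,M]$ is the increase in the dimension of the space of $k$-cycles, and it vanishes for $s<\rho/2$. The sum has at most $M$ terms, so $|D\beta^{s,t}|\le M$. The bound on $DF_u$ now follows from \eqref{e:Fu}.

{\em (ii):} By (i), $DF_u$ is the integral of \eqref{e:stair} at $(s,t)=(e^x,e^{x+u})$ over $x\le\log R$. The contribution of $\varphi$ does not depend on $u$. Let
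\[
t_i=\inf\{t>0:A_i(-\infty,t)\},\qquad x_i(u)=\inf\{x:A_i(e^x,e^{x+u})\},
\]
where infinite values are allowed. The $i$th term contributes the length of the possibly empty interval from $\max\{\log w(\sigma_i)-u,\,x_i(u)\}$ to $\min\{\log t_i-u,\,\log R\}$.

Let $v>u$. Monotonicity of $A_i$ in $t$ gives $x_i(v)\le x_i(u)$. Monotonicity in $s$ shows that $A_i(e^x,e^{x+v})$ implies $A_i(e^{x+v-u},e^{x+v})$, so that $x_i(u)\le x_i(v)+v-u$. Hence, when $u$ is replaced by $v$, each endpoint of the interval moves to the left by an amount between $0$ and $v-u$. Its length changes by at most $v-u$. This proves the first claim, and the second follows by taking left derivatives.

{\em (iii):} Let $N^{(j)}$ be the number of finite bars in degree $j$, so that $N^{(0)}=\#\X-1$ and $N^{(k)}=N$. Let $K_{r-}=\bigcup_{s<r}K_s$. The long exact sequences of the pairs $(K_r,K_{r-})$ give
\begin{equation}\label{e:cj}
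c_j:=\sum_{r>0}\dim\Hg_j(K_r,K_{r-})=N^{(j)}+N^{(j-1)},\qquad j\ge1 .
\end{equation}
Thus $DN=(-1)^k+\sum_{j=1}^k(-1)^{k-j}Dc_j$. By the five lemma, the terms of \eqref{e:cj} with $r>R$ do not change when $\0$ is added. For $r\le R$, the insertion of one simplex changes one relative Betti number by one, and only simplices of dimension at most $k+1$ affect $c_1,\ldots,c_k$. So $|DN|\le1+M\le2M$.

The relative chain complex at $r$ is spanned by the simplices of value exactly $r$. In the \v{C}ech case it splits as a direct sum according to the smallest enclosing ball. Only the summands whose ball contains $\0$ change, and for $r\le A$ these involve only points of $B_{2A}$. In the generic Rips case, all simplices of value $r$ contain the unique edge of length $2r$. The complex changes only if both ends of that edge lie in $B_{2r}$, and then it involves only points of $B_{4r}$. This proves the last claim.
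\end{proof}

\subsection{Free and wired boxes}\label{s:wired}
Fix $j\ge1$, $t>0$ and $s\in[-\infty,t]$. For a locally finite $\X$ with $\0\notin\X$ and for $L\ge2t$, define three spaces of chains:
\begin{itemize}
\item $V$ is spanned by the boundaries of the $j$-simplices of $K_t(\X\cup\{\0\})$ that contain $\0$;
\item $U_L$ is spanned by $C^s$ and the boundaries of the $j$-simplices of $K_t(\X\cap Q_L)$;
\item $W_L$ is spanned by all simplices that have a vertex outside $Q_{L-2t}$.
\end{itemize}
The \emph{free} and \emph{wired} costs are
\[
\delta_L^+:=\dim\frac{V+U_L}{U_L},\qquad \delta_L^-:=\dim\frac{V+U_L+W_L}{U_L+W_L}.
\]

\begin{lemma}\label{l:sandwich}
As $L$ grows, $\delta_L^+$ is non-increasing and $\delta_L^-$ is non-decreasing. If $\Y$ is finite and $\Y\cap Q_L=\X\cap Q_L$, then
\[
\delta_L^-\le D\rk_j(s,t)(\Y)\le\delta_L^+ .
\]
\end{lemma}

\begin{proof}
The dimension of $(V+U)/U$ is non-increasing in $U$. If a simplex of value at most $t$ has one vertex outside $Q_L$, then all its vertices are outside $Q_{L-2t}$, and so its boundary lies in $W_L$. Hence the span of $C^s$ and the boundaries of the $j$-simplices of $K_t(\Y)$ lies between $U_L$ and $U_L+W_L$. For the same reason $U_L\subset U_{L'}\subset U_{L'}+W_{L'}\subset U_L+W_L$ when $L'\ge L$.
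\end{proof}

\subsection{Moments and stabilization}\label{s:stab}
For $n\ge2$, let
\[
\zeta_n:=(n\kappa(X_n))^{1/d}\,(\X_{n-1}-X_n)
\]
be the sample as seen from one of its points, dilated to unit intensity. It is almost surely generic.

\begin{lemma}\label{l:moments}
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item If $\kappa$ is regular, then every moment of $R(\zeta_n)$, $M(\zeta_n)$ and $\log(2R(\zeta_n)/\rho(\zeta_n))$ is bounded uniformly in $n\ge2$.
\item Almost surely there is $r_0\in[1,\infty)$ such that $R((\cP\cap Q_n)\cup\Y)\le r_0$ for all $n\ge r_0$ and all finite $\Y\subset B_1\setminus\{\0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em (i):} The constants $c,C$ may depend on $\kappa$. Condition on $X_n$. Then $\zeta_n$ consists of $n-1$ independent points in a convex set $\Omega_n\ni\0$, which is similar to the support of $\kappa$, and their density lies between $c/n$ and $C/n$. For $m\in\Omega_n$ and $a\le\diam\Omega_n$, convexity gives
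\[
|B(m,a)\cap\Omega_n|\ge(a/\diam\Omega_n)^d\,|\Omega_n|\ge ca^d .
\]
So $B(m,a)$ misses $\zeta_n$ with probability at most $e^{-ca^d}$. This is trivially true for $a>\diam\Omega_n$ as well.

The set $\Omega_n\cap B_{2^{i+1}}$ has a $2^i/40$-net of bounded size. If all the balls of radius $2^i/40$ around the net points meet $\zeta_n$, then Lemma~\ref{l:link} applies for all $r\in[2^i,2^{i+1}]$. Summing over $i$ gives $\BP(R(\zeta_n)>r)\le Ce^{-cr^d}$. The number of points in $B_a$ is binomial with mean at most $Ca^d$. Splitting according to the dyadic size of $R$ and using the Cauchy--Schwarz inequality bounds the moments of $M$. Finally, $\BP(\rho(\zeta_n)\le a)\le Ca^d$, which takes care of the logarithm.

{\em (ii):} By the same net argument and the Borel--Cantelli lemma, almost surely there is $r_0\ge1$ such that, for all $r\ge r_0$, every cube of side $r/(20\sqrt d)$ contained in $B_{2r}$ meets $\cP$. Let $n,r\ge r_0$ and $m\in Q_n\cap B_r$, and put $r'=\min(r,n\sqrt d)$. Then $|m|\le r'$, and $B(m,r'/20)\cap Q_n$ contains a cube of side $r'/(20\sqrt d)$ with a corner at $m$. So Lemma~\ref{l:link} applies with $\Omega=Q_n$.
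\end{proof}

\begin{definition}
A sequence of finite generic sets $\Y_n$ \emph{approximates} $\X$ if $\sup_nR(\Y_n)<\infty$ and, for every $L$, we have $\Y_n\cap Q_L=\X\cap Q_L$ for all large $n$. A functional $H$ is \emph{stabilizing} if, for almost every realization of $\cP$, the numbers $DH(\Y_n)$ converge to a finite limit for every sequence that approximates $\cP$.
\end{definition}

Two approximating sequences can be interleaved, so the limit does not depend on the sequence. By Lemma~\ref{l:moments}(ii) it equals $\Delta_H:=\lim_nDH(\cP\cap Q_n)$.

\begin{prop}\label{p:stab}
For every $g\in\cG$, the functional $H_g$ is stabilizing.
\end{prop}

\begin{proof}
Fix $j,s,t$ as in Section~\ref{s:wired}, and let $\X$ be a stationary Poisson process of intensity $\lambda$. By Lemma~\ref{l:sandwich}, the decreasing limit
\[
\gamma(\lambda,s,t):=\lim_{L\to\infty}\E_\lambda(\delta_L^+-\delta_L^-)\ge0
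\]
exists. We claim that it vanishes for almost every $\lambda$. Consider the following function of $\X\cap Q_L$:
\[
G:=\dim\frac{U_L}{C^s}-\dim\frac{U_L+W_L}{C^s+W_L}.
\]
The second dimension is the rank of a matrix obtained from that of the first by deleting rows. So $G$ lies between $0$ and the number of $(j-1)$-simplices of $K_t(\X\cap Q_L)$ with a vertex outside $Q_{L-2t}$. In particular $\E_\Lambda G=O(L^{d-1})$ for each $\Lambda$.

Adding a point $x\in Q_L$ increases $G$ by
\[
\dim\frac{V_x+U_L}{U_L}-\dim\frac{V_x+U_L+W_L}{U_L+W_L}\ \ge\ 0,
\]
where $V_x$ is spanned by the boundaries of the new $j$-simplices. If $x\in Q_{L-2t}$, then all $j$-simplices of $K_t(\X\cup\{x\})$ that contain $x$ lie in $Q_L$. Moreover $Q_L\subset x+Q_{2L}$. The inclusions in the proof of Lemma~\ref{l:sandwich} then show that the increase is at least the value of $\delta_{2L}^+-\delta_{2L}^-$ for the process $\X-x$. By \eqref{e:russo},
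\[
|Q_{L-2t}|\int_0^\Lambda\gamma(\lambda,s,t)\,d\lambda\le\E_\Lambda G=O(L^{d-1}).
\]
Letting $L\to\infty$ proves the claim.

By scaling, $\gamma(\lambda,s,t)=\gamma(1,\lambda^{1/d}s,\lambda^{1/d}t)$. Fix $u\ge0$. It follows that, at unit intensity and for almost every $s>0$, the gap $\gamma$ vanishes for each of the three ranks
\[
\rk_k(-\infty,s),\qquad\rk_{k+1}(-\infty,e^us),\qquad\rk_{k+1}(s,e^us).
\]
The free and wired costs are monotone and integer valued. By Fubini's theorem, almost surely and for almost every $s$, they are equal for all large $L$, for each of these ranks. Take a realization of $\cP$ for which this holds for all rational $u$, and let $\Y_n$ approximate it.

By Lemma~\ref{l:sandwich} and \eqref{e:beta}, the sequence $D\beta^{s,e^us}(\Y_n)$ is eventually constant for almost every $s$. The numbers $R(\Y_n)$, $M(\Y_n)$ and $1/\rho(\Y_n)$ are bounded. So Lemma~\ref{l:cost}(i) allows dominated convergence in \eqref{e:Fu}, and $DF_u(\Y_n)$ converges for every rational $u\ge0$.

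By \eqref{e:Hg}, the integral $\int DN_u(\Y_n)h(u)\,du$ therefore converges when $h$ is a compactly supported step function with rational break points. Such functions are dense in $L^1$, and $|DN_u(\Y_n)|\le\sup_nM(\Y_n)$. So the integral converges for every $h\in L^1$. Finally, $DN(\Y_n)$ is eventually constant by Lemma~\ref{l:cost}(iii).
\end{proof}

\subsection{Stabilization of planar counts}\label{s:planestab}

\begin{prop}\label{p:planestab}
Consider the \v{C}ech filtration with $d=2$ and $k=1$. Almost surely, for every $u>0$ and every sequence $\Y_n$ that approximates $\cP$, the sequence $DN_u(\Y_n)$ is eventually constant.
\end{prop}

\begin{proof}
We first show that, almost surely, both $\X=\cP$ and $\X=\cP\cup\{\0\}$ have the following property:
\begin{equation}\label{e:deep}
\begin{gathered}
\text{for all $s>0$, each unbounded component of $V_s(\X)$}\\
\text{or of $\{\dist(\cdot,\X)\ge s\}$ has infinite depth.}
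\end{gathered}
\end{equation}
By the Mecke formula and stationarity, it suffices to treat $\cP$. For $s>r_c$ there are no unbounded components, by Theorem~\ref{t:perc}. The same holds for $s=r_c$. Indeed, almost surely no two circles of radius $r_c$ around points of $\cP$ are tangent and no three are concurrent, so the components of the closed set are the closures of those of the open set.

For $s<r_c$, choose a rational $s'\in(s,r_c)$. An unbounded connected set meets the circuits in the unbounded component of $V_{s'}(\cP)$, so it is enough to show that this component has infinite depth. For each $T$, the Harris inequality shows that, with positive probability, the component contains $\0$ and $B_T$ misses $\cP$. By ergodicity, it almost surely has depth at least $T$. This proves \eqref{e:deep}.

By \eqref{e:dual}, the bars with $\dd=t$ and $\bb\le s<t$ correspond to the components of $V_s$ of depth exactly $t$. Hence $N_u$ is the number of pairs $(s,C)$ such that $C$ is a component of $V_s$ of depth $e^us$.

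Let $S$ be a closed square whose interior contains the Voronoi cell of $\0$ in $\cP\cup\{\0\}$. For large $n$, this is also the cell of $\0$ in $\Y_n\cup\{\0\}$. Outside the cell, the distance functions of $\Y_n$ and $\Y_n\cup\{\0\}$ agree. So the pairs with $C\cap S=\emptyset$ cancel in $DN_u(\Y_n)$. For large $n$ the remaining pairs have depth less than $T:=e^u\max_S\dist(\cdot,\cP)$.

Let $(\X,\X'_n)$ be either $(\cP,\Y_n)$ or $(\cP\cup\{\0\},\Y_n\cup\{\0\})$, and write $\delta=\dist(\cdot,\X)$. It suffices to show that, for large $n$, the sets $\X$ and $\X'_n$ have the same pairs $(s,C)$ such that $C$ meets $S$ and has depth less than $T$. The Voronoi cells of $\X$ cut $S$ into finitely many convex polygons, on each of which $\delta$ is convex. Hence each such $C$ contains a vertex of one of the polygons. We may therefore fix a vertex $y$ with $0<\delta(y)<T$ and consider only the components that contain $y$.

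Let $b>0$ be the supremum of those $s$ for which $y$ is joined to $\{\delta\ge T\}$ by a path in $\{\delta\ge s\}$. The component of $y$ in $V_b(\X)$, if there is one, does not meet $\{\delta\ge T\}$. By \eqref{e:deep} it is bounded. So, for large $n$, the components of $y$ in $V_s(\X)$ and $V_s(\X'_n)$ coincide and have the same depth, simultaneously for all $s\ge b$.

Next, the supremum $b$ is attained. If it were not, the component of $y$ in the locally path-connected set $\{\delta\ge b\}$ would miss $\{\delta\ge T\}$, and by \eqref{e:deep} it would be compact. It would then have a bounded neighbourhood with $\delta<T$ on its closure and $\delta<b$ on its boundary, contrary to the definition of $b$. A path that attains $b$ is compact, so it serves for $\X'_n$ too when $n$ is large. Hence, for all $s<b$, the component of $y$ has depth at least $T$ for both sets.
\end{proof}

\subsection{Proofs of the limit theorems}\label{s:clt}

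\begin{prop}\label{p:clt}
Let $\kappa$ be any density on $\R^d$. Let $H$ be a stabilizing functional that is invariant under translations and dilations. Suppose that the variables $R(\zeta_n)$ are tight and that $\sup_{n\ge2}\E\,DH(\zeta_n)^4<\infty$. Put
\[
v(t):=\Var\big(\E[\Delta_H\mid\cP_t]\big),\qquad\sigma^2:=\int_0^1v(t)\,dt .
\]
Then $n^{-1}\E H(\X_n)\to\E\Delta_H$, $n^{-1}\Var H(\X_n)\to\sigma^2$, and $n^{-1/2}(H(\X_n)-\E H(\X_n))\Rightarrow\mathcal N(0,\sigma^2)$. Moreover $\sigma^2>0$ unless $\Delta_H$ is almost surely constant.
\end{prop}

\begin{proof}
Let $\cF_i=\sigma(X_1,\ldots,X_i)$. Put
\[
D_i=H(\X_n)-H(\X_n\setminus\{X_i\}),\qquad Y_i=\E[D_i\mid\cF_i],\qquad Z_{n,i}=Y_i-\E[Y_i\mid\cF_{i-1}].
\]
By invariance, $D_i$ has the law of $DH(\zeta_n)$. Since $H(\X_n\setminus\{X_i\})$ does not involve $X_i$, the $Z_{n,i}$ are the Doob martingale differences of $H(\X_n)$. Their fourth moments are uniformly bounded, and
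\begin{equation}\label{e:ES}
\Var H(\X_n)=\sum_i\E Z_{n,i}^2\le n\,\E\,DH(\zeta_n)^2 .
\end{equation}
We shall show that, for fixed $t\in(0,1)$ and $i=\lceil tn\rceil$,
\begin{equation}\label{e:condvar}
\E[Z_{n,i}^2\mid\cF_{i-1}]=\Var(Y_i\mid\cF_{i-1})\to v(t)\quad\text{in }L^1 .
\end{equation}
Bounded convergence in $t$ then gives $n^{-1}\sum_i\E[Z_{n,i}^2\mid\cF_{i-1}]\to\sigma^2$ in $L^1$. This yields both the variance asymptotics and the central limit theorem.

\emph{Local limits.} Let $y$ be a Lebesgue point of $\kappa$ with $0<\kappa(y)<\infty$. Let $\xi_n^y$ and $\eta_n^y$ be the images of $\{X_j:j<i\}$ and $\{X_j:i<j\le n\}$ under the map $x\mapsto(n\kappa(y))^{1/d}(x-y)$. On each fixed cube, their intensities converge in $L^1$ to $t$ and $1-t$. By the Poisson approximation of the binomial law, their restrictions to the cube converge in total variation to those of the independent processes $\cP_t$ and $\cP':=\cP\setminus\cP_t$. In the same sense, for two different points $y,y'$, the pair $(\xi_n^y,\xi_n^{y'})$ converges to a pair of independent copies of $\cP_t$.

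Write $\xi_n=\xi_n^{X_i}$ and $\eta_n=\eta_n^{X_i}$. Then $D_i=DH(\xi_n\cup\eta_n)$, and $\xi_n\cup\eta_n$ has the law of $\zeta_n$.

\emph{Approximation by a local function.} By the convergence in total variation, we can construct copies of the $\zeta_n$, jointly with $\cP$, that agree with $\cP$ on cubes $Q_{L_n}$ with probability tending to one, where $L_n\to\infty$. Every subsequence has a further subsequence along which the agreement almost surely holds eventually. Along it, stabilization gives
\[
\1\{R(\zeta_n)\le A\}\,|DH(\zeta_n)-\Delta_H|\to0\quad\text{almost surely, for each }A .
\]
By tightness, $DH(\zeta_n)\to\Delta_H$ in probability, and by the moment bound also in $L^2$. In particular $\E H(\X_n)-\E H(\X_{n-1})\to\E\Delta_H$, which gives the asymptotics of the mean.

Let $\eps>0$. Choose a bounded function $\psi$, depending only on the points in some cube, with $\|\Delta_H-\psi(\cP)\|_2\le\eps$. The coupling shows that $\limsup_n\|D_i-\psi(\xi_n\cup\eta_n)\|_2\le\eps$. Put $\bar\psi(\xi)=\E\psi(\xi\cup\cP')$. The conditional law of $\eta_n$ given $\cF_i$ depends only on $X_i$, and on the cube it converges in total variation to the law of $\cP'$. Hence
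\begin{equation}\label{e:approx}
\limsup_n\|Y_i-\bar\psi(\xi_n)\|_2\le\eps,\qquad\big\|\E[\Delta_H\mid\cP_t]-\bar\psi(\cP_t)\big\|_2\le\eps .
\end{equation}

\emph{Averaging over $X_i$.} For $\phi=\bar\psi$ or $\phi=\bar\psi^2$ we have
\[
\E[\phi(\xi_n)\mid\cF_{i-1}]=\int\phi(\xi_n^y)\,\kappa(y)\,dy\ \to\ \E\phi(\cP_t)\quad\text{in }L^2 .
\]
Indeed, the local limit at one point gives convergence of the mean, and the local limit at two points shows that the variance tends to zero. Thus $\Var(\bar\psi(\xi_n)\mid\cF_{i-1})\to\Var\bar\psi(\cP_t)$ in $L^1$. Combining this with \eqref{e:approx} and letting $\eps\to0$ proves \eqref{e:condvar}.

Finally, $v(t)\to\Var\Delta_H$ as $t\uparrow1$. This is clear when $\Delta_H$ is replaced by $\psi(\cP)$, and it follows for $\Delta_H$ by approximation. So $\sigma^2>0$ if $\Var\Delta_H>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i) and (ii)]
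By \eqref{e:Hg} and Lemma~\ref{l:cost},
\[
|DH_g|\le\big(2|a_0|+2|a_1|\log(2R/\rho)+\|h\|_1\big)M .
\]
So Lemma~\ref{l:moments}(i) and Proposition~\ref{p:stab} give the hypotheses of Proposition~\ref{p:clt}. This proves (i).

The functions $\ell\mapsto(\ell-u)^+=\ell-\min(\ell,u)$ belong to $\cG$. Hence the finite-dimensional distributions in (ii) converge, with the covariance given by \eqref{e:const}. By \eqref{e:ES} and Lemma~\ref{l:cost}(ii),
\[
n^{-1}\Var\big(F_u(\X_n)-F_v(\X_n)\big)\le|u-v|^2\,\E M(\zeta_n)^2\le C|u-v|^2 .
\]
Tightness follows from Kolmogorov's criterion.
\end{proof}

\begin{proof}[Proof of \eqref{e:ULT} in Theorem~\ref{t:plane}]
{\em (i):} There is a finite signed measure $\nu$ on $(0,\infty)$ with $H_g=g(0)N+\int N_u\,\nu(du)$. By Lemma~\ref{l:cost}, $|DH_g|\le(2|g(0)|+\|\nu\|)M$. The functional is stabilizing by Lemma~\ref{l:cost}(iii), Proposition~\ref{p:planestab} and dominated convergence in $u$. Now apply Lemma~\ref{l:moments}(i) and Proposition~\ref{p:clt}.

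{\em (ii):} Here $H_g$ is a finite linear combination of the $F_u$. It is stabilizing by Proposition~\ref{p:stab}, and $DH_g$ is bounded by Proposition~\ref{p:bounded}. It remains to check that $R(\zeta_n)$ is tight.

Suppose that the Voronoi cell of $\0$ in $\X\cup\{\0\}$ lies in $B_a$. Then $\rho\le2a$. So $\dist(z,\X)\le3a$ inside the cell, while $\dist(z,\X)\le|z|$ outside it. For $r\ge3a$ the lenses therefore cover $B_r$, and so $R(\X)\le3a$. Whether the cell lies in $B_a$ depends only on $\X\cap B_{3a}$, and the cell of $\0$ in $\cP\cup\{\0\}$ is almost surely bounded. Tightness follows from the local convergence of $\zeta_n$ to $\cP$, which was shown in the proof of Proposition~\ref{p:clt} for every density.
\end{proof}

\subsection{Proof of the variance lower bounds}\label{s:var}
We start with a family of configurations.

\begin{lemma}\label{l:onebar}
In the \v{C}ech case with $k\le d-1$, for every $\ell>0$ there is a finite set whose diagram consists of a single bar, of length $\ell$.
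\end{lemma}

\begin{proof}
We may work in $\R^{k+1}\subset\R^d$. Let $\X$ be a finite subset of the unit sphere. For a unit vector $\theta$ and $t\ge0$,
\[
\dist(t\theta,\X)^2=t^2-2t\max_{p\in\X}\langle\theta,p\rangle+1,
\]
which is strictly convex in $t$. So only the origin can be a local maximum of the distance function. By \eqref{e:dual} there is at most one bar, and it dies at $1$. If $\X$ is an $\eps$-net of the sphere, then there is a bar born no later than $\eps$. If $\X$ lies in an open hemisphere, there is none. Move a net continuously, through sets of distinct points of the sphere, into an open hemisphere. By the stability theorem \cite{CEH}, the length takes every value in $(0,\log(1/\eps))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Write $g=a_0+g_0$ with $g_0(0)=0$, and suppose that $\Sigma(g,g)=0$. By Proposition~\ref{p:clt}, $\Delta_g$ is almost surely equal to a constant $a$. We show that $H_{g_0}$ vanishes on all finite sets. In the \v{C}ech case with $k\le d-1$, Lemma~\ref{l:onebar} then gives $g_0=0$.

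Let $\Y=\{y_1,\ldots,y_m\}\subset B_1\setminus\{\0\}$. For $\eps\in\{1,1/2,1/3,\ldots\}$ put $\X_{n,\eps}=(\cP\cap Q_n)\cup\eps\Y$. With $r_0$ as in Lemma~\ref{l:moments}(ii), we claim that almost surely
\begin{equation}\label{e:cluster}
\lim_{\eps\to0}\ \sup_{n\ge r_0}\big|DH_{g_0}(\X_{n,\eps})-DH_{g_0}(\Y)\big|=0 .
\end{equation}
The numbers $M(\X_{n,\eps})$ are bounded. By \eqref{e:Hg}, Lemma~\ref{l:cost}(ii) and approximation of $h$ by step functions, it suffices to prove \eqref{e:cluster} for $F_u$.

Put $s_1=e^{-u}\rho(\cP)/4$ and let $\eps<s_1$. At radii up to $e^us_1$, no simplex joins $\eps\Y\cup\{\0\}$ to $\cP$. So the range $s\le s_1$ in \eqref{e:Fu} contributes exactly $DF_u(\eps\Y)=DF_u(\Y)$.

For the other range, let $E$ be the finite set of values $w(\tau\cup\{\0\})$ with $\tau\subset\cP\cap B_{2r_0}$. Adding points of $B_\eps$ to a set that contains $\0$ raises its value by at most $\eps$. Hence, if $r\le r_0$ and $\dist(r,E)>\eps$, then $L_r(\X_{n,\eps})$ is a cone with apex $\eps y_1$. The link is also acyclic for $r\ge r_0$. By \eqref{e:linkbound} and Lemma~\ref{l:cost}(i), the range $s>s_1$ contributes $O(\eps)$, uniformly in $n$. This proves \eqref{e:cluster}.

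By the Mecke formula, for almost every $(y_1,\ldots,y_m)$ and every $\eps$ as above, we have $DH_g(\X_{n,\eps})\to a$ almost surely as $n\to\infty$. Since $DN$ is an integer, \eqref{e:cluster} shows that $DH_{g_0}(\Y)$ lies in the discrete set $a+a_0\mathbb Z$ for almost every $\Y$.

The stability theorem and the equality $g_0(0)=0$ imply that $H_{g_0}$ is continuous on configurations of a fixed number of distinct points. The space of $m$ distinct points in $B_1\setminus\{\0\}$ is connected. So $DH_{g_0}(\Y)$ depends only on $m$. By invariance and induction, $H_{g_0}(\X)$ depends only on $\#\X$. A collinear set has no bars, and hence $H_{g_0}=0$.
\end{proof}

\begin{proof}[Proof of positivity in Theorem~\ref{t:plane}(i)]
Let $g=\1_{[u,\infty)}$. The variable $\Delta_g$ is integer valued, so it suffices to show that its mean $\mu(g)$ lies strictly between $0$ and $1$. We may compute with the uniform density on a square.

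For points in general position, the number $c_1$ in \eqref{e:cj} counts the pairs of points whose diametral disc contains no other point. By dominated convergence,
\[
n^{-1}\E c_1(\X_n)\to\frac12\int_{\R^2}e^{-\pi|x|^2/4}\,dx=2 .
\]
As $N=c_1-(n-1)$, this gives $\mu(1)=1$.

Take a set from Lemma~\ref{l:onebar} with $\ell=u/2$ or $\ell=2u$. By the local convergence to $\cP$, with probability bounded away from zero, $X_1$ belongs to a close approximate copy of this set, at scale $n^{-1/d}$, which stays separated from the rest of the sample until its bars have died. By stability, such a copy contributes a bar of length close to $\ell$. Thus the bars shorter than $u$ and the bars longer than $u$ both have expected number of order $n$. It follows that $0<\mu(g)<\mu(1)=1$.
\end{proof}

\appendix
\section{Two geometric arguments}\label{app}

\begin{proof}[Proof of Lemma~\ref{l:link}]
The case $m=\0$ shows that $\X$ meets $B_r$. We use the identity
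\[
|z-\theta p|^2=(1-\theta)|z|^2+\theta|z-p|^2-\theta(1-\theta)|p|^2 .
\]

\emph{\v{C}ech case.} Let $z$ lie in the lens of $p$. If $|p|\le r$, then this lens contains $\0$. Otherwise let $m=rp/(2|p|)\in\Omega$. The identity gives $|z-m|^2\le r^2-\frac r2(|p|-\frac r2)\le\frac34r^2$. A point $q\in\X\cap B(m,r/20)$ therefore satisfies $|q-z|\le r$ and $|q|\le r$, so its lens contains both $z$ and $\0$. Hence the union of the lenses is star-shaped.

\emph{Rips case.} The link is the clique complex on $\X\cap B_{2r}$ in which points at distance at most $2r$ are adjacent. Remove the vertices of norm greater than $r$ in order of decreasing norm. Let $p$ be the next one, and let $q\in\X\cap B(p/2,r/20)$. Then $|q|<|p|$, so $q$ is still present. If $z$ is $p$ or one of its remaining neighbours, then $|z-p/2|^2\le4r^2-r^2/4$, and so $|z-q|\le2r$. Thus the link of $p$ is a cone with apex $q$, and removing $p$ does not change the homotopy type. At the end we are left with the full simplex on $\X\cap B_r$.
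\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bounded}]
We may assume that $x=\0\notin\X$ and that $\X$ is non-empty. By \eqref{e:Fu} and \eqref{e:linkbound}, it suffices to bound
\[
I_0=\int_0^\infty\tilde\beta_0(L_r)\,\frac{dr}r\qquad\text{and}\qquad I_1=\int_0^\infty\tilde\beta_1(L_r)\,\frac{dr}r
\]
by absolute constants. We identify $L_r$ with the union of the lenses.

\emph{Components.} List $\X$ by non-decreasing norm, and let $y$ be the first point, so that $|y|=\rho$. Call $p\ne y$ \emph{leading} at radius $r$ if its lens is non-empty and disjoint from the lenses of all earlier points. Every component other than that of $y$ has a leading point. Lenses grow with $r$, so $p$ is leading on an interval $[\,|p|/2,\,|p|/2+T_p)$. At $r=(|p|+\rho)/2$, the point $(r-\rho)p/|p|$ lies in the lenses of both $p$ and $y$. Hence $T_p\le\rho/2$, and
\[
I_0\le\sum_{p\ne y}\frac{2T_p}{|p|}.
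\]

Let $q$ precede $p$, with both norms in $[a,2a)$, and let $\theta$ be the angle between them. Suppose that $T_p>\eps$, and put $r=|p|/2+\eps$. The point $rp/|p|$ lies in the lens of $p$, so it is not in $B(q,r)$. Since $2\eps\le|q|\le2r-2\eps$, this gives
\[
r^2<(|q|-r)^2+|q|r\theta^2\le(r-2\eps)^2+2ar\theta^2\le r^2-2\eps r+2ar\theta^2 .
\]
So $\theta>\sqrt{\eps/a}$. Therefore at most $2\pi\sqrt{a/\eps}$ points with norm in $[a,2a)$ have $T_p>\eps$. Integrating over $\eps\in(0,\rho)$, we see that the sum of $T_p$ over this annulus is at most $4\pi\sqrt{a\rho}$. Taking $a=2^j\rho$ for $j\ge0$ gives $I_0\le8\pi\sum_{j\ge0}2^{-j/2}$.

\emph{Holes.} Write $\delta=\dist(\cdot,\X)$. By Alexander duality, $\tilde\beta_1(L_r)$ is the number of components of $V_r(\X)$ contained in $B_r$. It is zero for $r<\rho/2$. The \emph{top} of a bounded vacant component is its point of largest $\delta$, with ties broken lexicographically. A top is a Voronoi vertex of $\X$, so there are finitely many.

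If $z$ is the top of a component of $V_r(\X)$ contained in $B_r$, then
\[
|z|\le r<\delta(z)\le r+\rho\le3r .
\]
Let $T_z\le\rho$ be the supremum of $\delta(z)-r$ over all such $r$. Then $\delta(z)>\rho/2$ and
\[
I_1\le\sum_z\frac{3T_z}{\delta(z)}.
\]

Fix $\eps>0$. For each $z$ with $T_z>\eps$, let $C_z$ be the component of $z$ in $V_{\delta(z)-\eps}(\X)$. It is bounded, and $z$ is its top. These sets are disjoint. Indeed, if $C_z$ meets $C_{z'}$ and $\delta(z')\ge\delta(z)$, then $C_{z'}\subset C_z$. This forces $\delta(z')=\delta(z)$, then $C_{z'}=C_z$, and finally $z'=z$.

For $v\in\R^2$ consider the function
\[
\pi_v(\omega):=|\omega-v|^2-\delta(\omega)^2=\max_{p\in\X}\big(|\omega-v|^2-|\omega-p|^2\big).
\]
It is convex in $\omega$, and $\pi_v(\omega)-\pi_v(z)$ is affine in $v$. Let $\omega\in\partial C_z$, so that $\delta(\omega)=\delta(z)-\eps$. If $|v-z|^2<\eps\delta(z)$, then
\[
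\pi_v(z)<\eps\delta(z)-\delta(z)^2\le-(\delta(z)-\eps)^2\le\pi_v(\omega).
\]
If $p$ is a point of $\X$ nearest to $z$, then $\pi_p(z)=0\le\pi_p(\omega)$. Let $G_z$ be the interior of the convex hull of $p$ and $B(z,\sqrt{\eps\delta(z)})$. For $v\in G_z$ we conclude that $\pi_v>\pi_v(z)$ on $\partial C_z$. By convexity, the same holds everywhere outside $C_z$.

A point $v\in G_z\cap G_{z'}$ with $z\ne z'$ would give both $\pi_v(z')>\pi_v(z)$ and the reverse inequality. So the sets $G_z$ are disjoint. If $\delta(z)\in[a,2a)$, then $G_z\subset B_{4a}$, and $G_z$ contains a triangle of area at least $a\sqrt{\eps a}$. Therefore at most $16\pi\sqrt{a/\eps}$ such points have $T_z>\eps$. Integrating over $\eps\in(0,\rho)$ and taking $a=2^j\rho$ for $j\ge-1$ gives $I_1\le96\pi\sum_{j\ge-1}2^{-j/2}$.
\end{proof}

\end{document}
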